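\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\def\R{\mathbb R}
\def\d{\delta}
\def\M{\operatorname{M}}
\def\vol{\operatorname{vol}}
\def\conv{\operatorname{conv}}

\title[Heilbronn's problem for convex hulls]{Heilbronn's problem for convex hulls in three and more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that any $n$ points in $[0,1]^3$ include five whose convex hull has volume at most $n^{-22/21+o(1)}$, and six whose convex hull has volume $O(n^{-1-c})$ for an absolute constant $c>0$. More generally, in every dimension $d\ge3$, the pigeonhole bound $O(1/n)$ for the smallest convex hull of $k$ points can be improved by a power of $n$ whenever $k\le\binom d3+d+2$. Zakharov obtained such a saving for $d+2$ points in dimension seven and asked how far the dimension can be lowered. Our result answers this in every dimension except the plane. The six-point bound comes from a high-low estimate for the lines spanned by close pairs, combined with the point-line theorem of Maldague, Wang and Zakharov.
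\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Heilbronn's triangle problem, which dates from the 1940s, asks for the order of the smallest number $\Delta(n)$ such that any $n$ points of the unit square span a triangle of area at most $\Delta(n)$. Cutting the square into strips gives $\Delta(n)\lesssim 1/n$. This bound was first beaten by Roth \cite{roth1}, and then by Schmidt \cite{schmidt}. In 1972 Roth \cite{roth2} saved a power of $n$ by comparing the numbers of point-line incidences at different scales. Koml\'os--Pintz--Szemer\'edi \cite{kps1} brought the bound down to $n^{-8/7+o(1)}$, and the current record, due to Cohen--Pohoata--Zakharov \cite{cpz}, is
\begin{equation}\label{eq:planar}
\Delta(n)\le n^{-7/6+o(1)}.
\end{equation}
From below, $\Delta(n)\gtrsim n^{-2}\log n$ by \cite{kps2}, and a small power improvement over $n^{-2}$ was recently announced in \cite{openai}. Roth's comparison of scales is an instance of the high-low method of Guth--Solomon--Wang \cite{gsw}. Maldague--Wang--Zakharov \cite{mwz} made this method work for lines in $\R^3$, and used it to find a triangle of area $O(n^{-2/3-c})$ among any $n$ points of the unit cube.

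Here we look for many points with a small convex hull. For $d\ge2$ and $k\ge d+1$, let $\Delta_{k,d}(n)$ be the smallest number such that any $n$ points in $[0,1]^d$ include $k$ whose convex hull has volume at most $\Delta_{k,d}(n)$. Thus $\Delta_{3,2}(n)=\Delta(n)$. A random construction (see Lefmann \cite{lefmann2}) and a partition into slabs give
\[
n^{-\frac{k-1}{k-d}}\lesssim \Delta_{k,d}(n)\lesssim n^{-1}.
\]
For simplices, $k=d+1$, the upper bound has been improved by a power of $n$ in every dimension, see Brass \cite{brass} and Zakharov \cite{zakharov}. For $k\ge d+2$ many overlapping simplices have to be small at once, and much less is known. The case of four points in the plane goes back to Schmidt \cite{schmidt} and is open. The only power savings for $k\ge d+2$ that we know of are those of Zakharov \cite{zakharov}. They reach $k\approx1.1d$ when $d$ is large, and the lowest-dimensional one is $\Delta_{9,7}(n)\lesssim n^{-23/21}$. He asked for the smallest dimension in which $\Delta_{d+2,d}(n)\lesssim n^{-1-c}$ holds, and in particular whether it is less than seven, naming the plane as the ultimate goal.

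We show that three dimensions are enough, with one point to spare.

\begin{theorem}\label{thm:R3}
We have $\Delta_{5,3}(n)\le n^{-22/21+o(1)}$, and $\Delta_{6,3}(n)\lesssim n^{-1-c}$ for an absolute constant $c>0$.
\end{theorem}

In higher dimensions, the admissible number of points grows cubically rather than linearly.

\begin{theorem}\label{thm:Rd}
For every $d\ge3$ there is $c_d>0$ such that
\[
\Delta_{k,d}(n)\lesssim n^{-1-c_d}\qquad\text{for all }\ d+1\le k\le\binom d3+d+2.
\]
\end{theorem}

For example, in dimension seven we get $44$ points in place of $9$. The six-point bound relies on the following result about point-line pairs.

\begin{theorem}[{\cite[Theorem 1.3]{mwz}}]\label{thm:mwz}
There is $\gamma\in(0,1]$ with the following property. If $\ell_1,\dots,\ell_m$ are lines, $p_i\in\ell_i\cap[0,1]^3$, and $d(p_i,\ell_j)\ge\rho>0$ whenever $i\ne j$, then $m\le C_\varepsilon\rho^{-3+\gamma-\varepsilon}$ for every $\varepsilon>0$.
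\end{theorem}

Theorem \ref{thm:mwz} puts one point very close to a line. We also need many points moderately close to the same line, and we find them by the high-low method.

\begin{theorem}\label{thm:rich}
Let $0<c\le1/100$, let $n$ be large in terms of $c$, and put $A=n^c$ and $\d=n^{-1/3}$. Let $P\subset[0,1]^3$ be a set of $n$ points, any six of which have a convex hull of volume greater than $1/(An)$. Then there are $\gtrsim A^{-3}n$ points $p\in P$ for which some $q\in P$ satisfies $0<|p-q|\le2A^4\d$ and
\[
\#\{y\in P:\ d(y,\overline{pq})\le3\d\}\gtrsim A^{-1}\d^2n.
\]
\end{theorem}

To go up in dimension we use the next theorem, whose proof is elementary.

\begin{theorem}\label{thm:lift}
Let $k\ge d\ge3$ and suppose that $\Delta_{k,d-1}(n)\lesssim n^{-\beta}$ for some $\beta>1$. Then
\[
\Delta_{k+1+\binom{d-1}2,\,d}(n)\lesssim n^{-1-c},\qquad\text{where}\quad c=\frac{1-1/\beta}{d(d+1)^{d-3}}.
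\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:Rd}]
Put $k_d=\binom d3+d+2$. Then $k_3=6$ and $k_d=k_{d-1}+1+\binom{d-1}2$. Theorems \ref{thm:R3} and \ref{thm:lift} give a power saving for $\Delta_{k_d,d}$ by induction on $d$. Smaller values of $k$ follow, since $\Delta_{k,d}(n)$ is non-decreasing in $k$.
\end{proof}

One can also start this induction in the plane, from (\ref{eq:planar}). That gives explicit exponents for all $k\le\binom d3+d+1$, so our answer to Zakharov's question does not depend on Theorem \ref{thm:mwz}. For six points in $\R^3$ we obtain $c=\gamma/4000$. We have not optimized the exponents, and in the range treated in \cite{zakharov} they are weaker than the ones found there.

Two questions are left open. Our arguments rotate a plane about a line, so they say nothing about $\Delta_{4,2}$. We also do not know whether a power saving holds for every $k$ when $d\ge3$. The first case we miss is that of seven points in $\R^3$.

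Section \ref{sec:overview} contains the short proof for five points and an informal account of the other arguments. In Section \ref{sec:incidence} we find slabs and cones that capture many points. Section \ref{sec:high-low} is devoted to the high-low argument and proves Theorem \ref{thm:rich}. In Section \ref{sec:prep} we set up the rescalings and the passage to one dimension lower. In Section \ref{sec:main} we prove the six-point bound and Theorem \ref{thm:lift}.

\subsection{Notation.}
The relation $X\lesssim Y$, or $X=O(Y)$, means $|X|\le CY$ with $C$ depending at most on $d$, $k$ and $\beta$. If $X\lesssim Y\lesssim X$ we write $X\sim Y$. The symbols $\ll$ and $\approx$ appear only in informal discussion. The line through $p$ and $q$ is $\overline{pq}$. By a small perturbation, bounds on $\Delta_{k,d}(n)$ apply to lists of points with repetitions as well.

\section{Proof overview.}\label{sec:overview}

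\subsection{Five points in three dimensions.}
The basic mechanism is already visible in the first half of Theorem \ref{thm:R3}.

\begin{prop}\label{prop:five}
We have $\Delta_{5,3}(n)\le n^{-22/21+o(1)}$.
\end{prop}

\begin{proof}
Choose two of the points with $0<|p-q|\lesssim n^{-1/3}$ and place the origin at $p$. Let $N=n^{2/7}$. Cut space into $O(n/N)$ wedges with edge $\overline{pq}$ and opening angle at most $N/n$. One wedge contains $\gtrsim N$ of the remaining points. Stretch space by the factor $n/N$ in the direction normal to one face of this wedge. This fixes $q$, and the points of the wedge stay within distance $O(1)$ of the origin.

Project these points from the origin onto the boundary of $[-1,1]^3$, and apply (\ref{eq:planar}) on a face that receives $\gtrsim N$ of them. We obtain three stretched points with $|\det(y_1,y_2,y_3)|\le N^{-7/6+o(1)}$. Every determinant $\det(q,y_i,y_j)$ is $O(n^{-1/3})=O(N^{-7/6})$. So $\conv\{0,q,y_1,y_2,y_3\}$ has volume at most $N^{-7/6+o(1)}$. Undoing the stretch multiplies this by $N/n$, which gives $n^{-22/21+o(1)}$.
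\end{proof}

\subsection{The sixth point.}
The rest of this section is informal. In the proof above we found coordinates in which the unit ball holds about $N$ points, as its volume predicts, while the pair $\{p,q\}$ has diameter $\ll1/N$. For six points we want the same picture with a triple $\{p,q,r\}$. It is enough to reach coordinates in which $r$ is close to $p$ and
\begin{equation}\label{eq:product}
|q-p|\,|r-p|\ll1/N,
\end{equation}
because two further stretches then make the triple as small as required.

In the unit cube itself (\ref{eq:product}) may fail, since all distances may be at least $\d=n^{-1/3}$. So we first rescale the $\d$-tube around $\overline{pq}$, where $|p-q|\approx\d$. This tube should hold $N=\d^{-1}$ points, and (\ref{eq:product}) then says that $r$ is near $p$ and at distance $\ll\d$ from $\overline{pq}$. We therefore need a pair whose $\d$-tube holds its share of $P$, while a much thinner tube holds one more point. Theorem \ref{thm:mwz} supplies the second property.

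For the first we compare incidence counts at widths $w$ and $2w$. The square of the high-low error is at most $w^{-6}$ times two factors: the largest proportion of the points in a $w$-ball, and the largest proportion of the lines in a $w$-tube. If there is no small hull, both proportions are at most about $w^3$. The resulting bound is of order $1$, which is the critical situation encountered in \cite{mwz}. We escape from it by using pairs at distance up to $U\d$, where $U$ is a small power of $n$. There are then $U^3$ times as many lines, whereas our bound on the number of lines in a tube grows only by $U^{3/2}$. The error becomes small. The price is a factor $U$ in (\ref{eq:product}), and the power saving in Theorem \ref{thm:mwz} pays for it.

\subsection{Higher dimensions.}
A hyperplane through the origin has $d-1$ degrees of freedom. Each can be spent on passing through one given point, or on making a thin neighborhood of the hyperplane capture its share of one given set. We start with a point $p$ and $d-1$ sets, consisting of the points around $p$ at widely separated scales. At step $i$ we take $i$ points from the smallest remaining scale, and spend the other $d-1-i$ degrees of freedom on keeping the larger scales. Then we stretch in the normal direction. After $d-2$ steps, $1+\binom{d-1}2$ points are crowded at the origin and one set is left. To this set we apply the $(d-1)$-dimensional bound.

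\section{Incidence estimates}\label{sec:incidence}

\subsection{Hyperplanes that are rich for several sets.}
The following lemma extends the wedge argument in Proposition \ref{prop:five}.

\begin{lemma}\label{lem:pencil}
Let $j\ge0$, $m\ge1$ and $j+m=d-1$. Let $x_1,\dots,x_j\in\R^d$, let $Y_1,\dots,Y_m\subset\R^d$ be finite and non-empty, and let $w\in(0,1]$. Then there is a linear map $h$ with $\det h=\|h\|=1/w$ which fixes $x_1,\dots,x_j$ and satisfies
\[
\#\{y\in Y_i:\ |hy|\le2|y|\}\ge\frac{w}{10m}|Y_i|\qquad\text{for all }i=1,\dots,m.
\]
\end{lemma}

\begin{proof}
We find a unit vector $\nu$, orthogonal to $x_1,\dots,x_j$, such that for each $i$ at least $w|Y_i|/(10m)$ vectors $y\in Y_i$ satisfy $|\nu\cdot y|\le w|y|$. Then we let $h$ multiply $\nu$ by $1/w$ and fix $\nu^\perp$. The conditions on $\nu$ are closed, so by perturbing the vectors and passing to a limit we may assume that $x_1,\dots,x_j,y_1,\dots,y_m$ are linearly independent for every choice of $y_i\in Y_i$.

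Choose the $y_i\in Y_i$ uniformly and independently, and let $\nu$ be a unit normal to the span of these $d-1$ vectors. Fix $i$ and condition on all $y_{i'}$ with $i'\ne i$. The orthogonal complement $W$ of the $d-2$ fixed vectors is a plane containing $\nu$, and each $y\in Y_i$ has a non-zero projection to $W$. Divide the lines through the origin of $W$ into $M=\lceil\pi/w\rceil\le5/w$ sectors of angle at most $w$. Call a sector light if fewer than $|Y_i|/(2mM)$ elements of $Y_i$ project into it. The probability that $y_i$ projects into a light sector is at most $1/(2m)$.

If $y$ projects into the same sector as $y_i$, then $|\nu\cdot y|\le w|y|$, because $\nu$ is orthogonal to the projection of $y_i$. So the requirement for $Y_i$ fails with probability at most $1/(2m)$. A union bound over $i$ completes the proof.
\end{proof}

\subsection{Rich cones.}

\begin{lemma}\label{lem:cone}
Let $Y\subset\R^3$ be finite and let $\varphi\in(0,1]$. There is a linear map $h$ with $\det h=\varphi^{-2}$ and $\|h\|=\varphi^{-1}$ such that $|hy|\le2|y|$ for $\gtrsim\varphi^2|Y|$ vectors $y\in Y$.
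\end{lemma}

\begin{proof}
Cover $\R^3$ by $O(\varphi^{-2})$ circular cones with apex at the origin and half-angle $\varphi$. Take a cone containing the most points of $Y$. Let $h$ fix its axis and dilate the orthogonal plane by $1/\varphi$.
\end{proof}

\section{High-low estimates in $\R^3$}\label{sec:high-low}

\subsection{The high-low inequality.}
Write points of $\R^3$ as $p=(t,z)\in\R\times\R^2$, and identify the line $\{(t,a+tb):t\in\R\}$ with the point $(a,b)\in\R^4$. Let $P\subset[0,1]^3$ be a finite set, and let $L$ be a finite multiset of lines with $|b|\le2$. Denote by $\M_P(w)$ and $\M_L(w)$ the largest number of elements of $P\subset\R^3$, respectively $L\subset\R^4$, in a ball of radius $w$. For $p=(t,z)$ and $\ell=(a,b)$ put $v(p,\ell)=z-a-tb$, and let
\[
I(w)=\#\{(p,\ell)\in P\times L:\ |v(p,\ell)|\le w\}.
\]
Note that $d(p,\ell)\le|v(p,\ell)|$.

We smooth this count as follows. Fix a smooth even function $\Phi$ on $\R^4$ with integral $1$, positive on the open unit ball and zero elsewhere. Put $\Phi_w=w^{-4}\Phi(\cdot/w)$ and $\eta_w=\Phi_w*\Phi_{w/2}$. For a function $H$ on $\R^4$ and $t\in[0,1]$, let
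\[
\pi_tH(y)=\int_{\R^2}H(y-tb,b)\,db,\qquad y\in\R^2,
\]
be its push-forward under $(a,b)\mapsto a+tb$. Define
\[
B(w)=\frac1{|P||L|}\sum_{p=(t,z)\in P}\ \sum_{\ell\in L}\pi_t\eta_w(v(p,\ell)).
\]
Uniformly in $t$, the function $\pi_t\eta_w$ is non-negative, is $O(w^{-2})$, is $\gtrsim w^{-2}$ for $|y|\le w$, and vanishes for $|y|>3w$. Hence
\begin{equation}\label{eq:BI}
I(w)\lesssim w^2|P||L|\,B(w)\lesssim I(3w).
\end{equation}

The next estimate is the basic high-low inequality of \cite{gsw}, in the form of \cite[Lemma 4.1]{mwz}. We include a proof in physical space, which also avoids the loss of $w^{-\varepsilon}$.

\begin{prop}\label{prop:high-low}
For $0<w\le1$ we have
\[
|B(w)-B(2w)|^2\lesssim w^{-6}\,\frac{\M_P(w)}{|P|}\,\frac{\M_L(w)}{|L|}.
\]
\end{prop}

\begin{proof}
Let $\Psi=\Phi_{w/2}-\Phi_{2w}$ and $\psi_t=\pi_t\Psi$. Since $\eta_w-\eta_{2w}=\Phi_w*\Psi$, we have $B(w)-B(2w)=\int_{\R^4}FG$, where
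\[
F(a,b)=\frac1{|L|}\sum_{\ell\in L}\Phi_w((a,b)-\ell),\qquad G(a,b)=\frac1{|P|}\sum_{(t,z)\in P}\psi_t(z-a-tb).
\]
The function $F$ is non-negative, has integral $1$, and is supported where $|b|\le3$. In particular
\begin{equation}\label{eq:F}
\|F\|_2^2\le\|F\|_\infty\lesssim w^{-4}\M_L(w)/|L|.
\end{equation}

Fix a smooth $\chi\ge0$ on $\R^2$ that equals $1$ for $|b|\le3$ and vanishes for $|b|\ge4$. Expanding the square and integrating in $a$, we get
\[
\int_{\R^4}\chi(b)G(a,b)^2\,da\,db=\frac1{|P|^2}\sum_{p,p'\in P}J(p,p').
\]
Here, for $p=(t,z)$, $p'=(t',z')$ and $s=t-t'$,
\[
J(p,p')=\int_{\R^2}\chi(b)\,\omega(z-z'-sb)\,db,\qquad\omega=\psi_t*\psi_{t'}.
\]
The function $\omega$ is even, has integral zero, is $O(w^{-2})$, and is supported in $|y|\le6w$. So $J(p,p')=0$ unless $|z-z'|\le4|s|+6w$, and always $|J(p,p')|\lesssim w^{-2}$. If $|s|\ge w$, we change variables to obtain
\[
J(p,p')=s^{-2}\int_{\R^2}\omega(y)\,\chi\Big(\frac{z-z'-y}{s}\Big)\,dy.
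\]
The constant and linear terms in the Taylor expansion of $\chi$ at $(z-z')/s$ contribute nothing, so $|J(p,p')|\lesssim w^2s^{-4}$. In all cases,
\[
|J(p,p')|\lesssim w^2(w+|p-p'|)^{-4}.
\]
Grouping the points $p'$ into cubes of side $w$, we find
\[
\sum_{p'\in P}|J(p,p')|\lesssim w^{-2}\M_P(w)\sum_{m\in\mathbb Z^3}(1+|m|)^{-4}\lesssim w^{-2}\M_P(w).
\]
Thus $\int\chi G^2\lesssim w^{-2}\M_P(w)/|P|$. Together with (\ref{eq:F}) and Cauchy--Schwarz, this proves the proposition.
\end{proof}

\subsection{Lines spanned by close pairs.}
For the rest of this section, $P$, $A$ and $\d$ are as in Theorem \ref{thm:rich}. As in \cite{roth2} and \cite{mwz}, the concentration bounds will come from the absence of the configuration we are looking for. A convex body $K$ can be cut by parallel planes into $\lceil An\vol K\rceil$ convex pieces of volume at most $1/(An)$, and each piece contains at most five points of $P$. Therefore
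\begin{equation}\label{eq:convex}
|P\cap K|\lesssim An\vol K+1.
\end{equation}

Put $u=A^4\d$. Partition $[0,1]^3$ into at most $(2/u)^3$ cubes of side at most $u$. By Cauchy--Schwarz, there are at least $n^2u^3/8-n\gtrsim A^{12}n$ ordered pairs $(p,q)$ of distinct points of $P$ with $|p-q|_\infty\le u$. After permuting the coordinates, we may assume that for at least a third of them the first coordinate of $q-p$ is the largest in absolute value. Let $E$ be the set of these pairs, so that
\begin{equation}\label{eq:E}
|E|\gtrsim A^{12}n.
\end{equation}
For $e=(p,q)\in E$ we call $p$ the \emph{base} of $e$ and write $\overline{pq}=(a_e,b_e)$. Then $b_e\in[-1,1]^2$, and $q-p=(s,sb_e)$ with $|s|\le u$. Let $L$ be the multiset of these lines, indexed by $E$.

\begin{lemma}\label{lem:degree}
Let $p\in P$.
\begin{itemize}
\item[(i)] The point $p$ is the base of $O(A^{13})$ pairs in $E$.
\item[(ii)] If $0<w\le A^{-13/2}$ and $b\in\R^2$, then $p$ belongs to $O(1)$ pairs $e\in E$ with $|b_e-b|\le w$.
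\end{itemize}
\end{lemma}

\begin{proof}
In (i), the other point of the pair lies in a cube of volume $8u^3$. In (ii), it lies in the cylinder $\{p+(s,sb+y):|s|\le u,\ |y|\le uw\}$, of volume $2\pi u^3w^2$. Since $Anu^3=A^{13}$, both claims follow from (\ref{eq:convex}).
\end{proof}

The next lemma is where longer pairs help. Its proof uses the fact that short, nearly parallel segments span a small volume, an idea applied to simplices by Brass \cite{brass} and Lefmann \cite{lefmann1}.

\begin{lemma}\label{lem:concentration}
There is an absolute constant $c_0\in(0,1)$ such that for $\d\le w\le c_0A^{-13/2}$,
\[
\frac{\M_P(w)}{|P|}\lesssim Aw^3,\qquad\frac{\M_L(w)}{|L|}\lesssim A^{-9/2}w^3.
\]
\end{lemma}

\begin{proof}
The first bound follows from (\ref{eq:convex}). For the second, consider the pairs $e$ with $|(a_e,b_e)-(a,b)|\le w$ for a fixed $(a,b)$. After the volume-preserving map $(t,z)\mapsto(t,z-a-tb)$ we may assume that $a=b=0$. The bases of these pairs then lie in $\{0\le t\le1,\ |z|\le2w\}$. Put
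\[
\lambda=c_0A^{-5/2}\d/w,
\]
so that $u\le\lambda\le1$, and cover this cylinder by $O(\lambda^{-3})$ axis-parallel boxes of dimensions $\lambda\times\lambda w\times\lambda w$.

Suppose that three disjoint pairs have their bases in one box. Rescale the box to the unit cube. Each of the three pairs now has length $O(u/\lambda)$, and all six points lie in a set of diameter $O(1)$. Any four of the six points include one of the pairs, so they span a tetrahedron of volume $O(u/\lambda)$. By Carath\'eodory's theorem, these tetrahedra cover the convex hull of the six points. In the original coordinates, the volume of this hull is therefore
\[
\lesssim\frac u\lambda\cdot\lambda^3w^2=\frac{c_0^2}{An},
\]
with an absolute implied constant. For small enough $c_0$, this contradicts the assumption on $P$.

So a maximal family of disjoint pairs based in the box has at most two members, and every pair based in the box contains one of at most four points. By Lemma \ref{lem:degree}(ii) there are $O(1)$ such pairs. Hence $\M_L(w)\lesssim\lambda^{-3}\lesssim A^{15/2}nw^3$, and it remains to divide by (\ref{eq:E}).
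\end{proof}

\subsection{The initial estimate.}
Let $w_0$ be the largest number of the form $2^j\d$, with $j\ge0$ an integer, that does not exceed $c_0A^{-13/2}$. It exists for large $n$ because $c\le1/100$, and $w_0\sim A^{-13/2}$. Following the initial estimates of \cite{cpz} and \cite{mwz}, we count incidences at scale $w_0$ one direction at a time.

\begin{lemma}\label{lem:initial}
We have $B(w_0)\gtrsim A^{-1}$.
\end{lemma}

\begin{proof}
Partition $\R^2$ into squares of side $w_0/10$. For two of these squares $\tau$ and $\sigma$, let $b_\tau$ be the center of $\tau$ and put
\[
T_{\tau,\sigma}=\{(t,z):\ 0\le t\le1,\ z-tb_\tau\in\sigma\}.
\]
Let $E_{\tau,\sigma}$ be the set of pairs $e\in E$ with $b_e\in\tau$ and base in $T_{\tau,\sigma}$. These sets partition $E$, and only $O(w_0^{-4})$ of them are non-empty. By Lemma \ref{lem:degree}(ii), $|P\cap T_{\tau,\sigma}|\gtrsim|E_{\tau,\sigma}|$.

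If $e\in E_{\tau,\sigma}$ has base $(t,z)$, and $(t',z')\in T_{\tau,\sigma}$, then
\[
z'-a_e-t'b_e=(z'-t'b_\tau)-(z-tb_\tau)+(t-t')(b_e-b_\tau),
\]
and this vector has length at most $w_0$. So by Cauchy--Schwarz,
\[
I(w_0)\ge\sum_{\tau,\sigma}|E_{\tau,\sigma}|\,|P\cap T_{\tau,\sigma}|\gtrsim\sum_{\tau,\sigma}|E_{\tau,\sigma}|^2\gtrsim w_0^4|E|^2.
\]
Now (\ref{eq:BI}) and (\ref{eq:E}) give $B(w_0)\gtrsim w_0^2|E|/n\gtrsim A^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rich}]
For each $w=\d,2\d,\dots,w_0/2$, Proposition \ref{prop:high-low} and Lemma \ref{lem:concentration} give $|B(w)-B(2w)|\lesssim A^{-7/4}$. Summing over these scales and using Lemma \ref{lem:initial}, we get for large $n$
\[
B(\d)\ge B(w_0)-O(A^{-7/4}\log n)\gtrsim A^{-1}.
\]
By (\ref{eq:BI}), this means that $I(3\d)\gtrsim A^{-1}\d^2n|E|$. A single line contributes $O(A\d^2n)$ to $I(3\d)$, by (\ref{eq:convex}). Hence $\gtrsim A^{-2}|E|$ pairs in $E$ contribute $\gtrsim A^{-1}\d^2n$ each. By (\ref{eq:E}) and Lemma \ref{lem:degree}(i), these pairs have $\gtrsim A^{-3}n$ different bases. Finally, every pair in $E$ has length at most $\sqrt3\,u\le2A^4\d$.
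\end{proof}

\section{Final preparations}\label{sec:prep}

Let $P\subset[0,1]^d$ be a set of $n$ points and let $p\in P$. A \emph{frame at $p$} is an affine bijection $g$ of $\R^d$ with $g(p)=0$. We put
\[
N(g)=n/|\det g|.
\]
This is the number of points of $g(P)$ that one expects in a region of unit volume. For every $X\subset P$ we have $\vol\conv X=n^{-1}N(g)\vol\conv g(X)$.

The following lemma is the last step in both remaining proofs. The projection from a small cluster of points used in it is taken from Zakharov \cite{zakharov}.

\begin{lemma}\label{lem:finish}
Let $k\ge d\ge3$ and suppose that $\Delta_{k,d-1}(m)\lesssim m^{-\beta}$ for all $m\ge k$. Let $X,Y\subset P$ be disjoint, with $p\in X$, $|X|\lesssim1$ and $|Y|\ge dk$. Let $g$ be a frame at $p$ and let $\rho\in(0,1]$. Suppose that $|g(x)|\lesssim\rho$ for all $x\in X$ and $|g(y)|\lesssim1$ for all $y\in Y$. Then there is $Y'\subset Y$ with $|Y'|=k$ and
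\[
\vol\conv(X\cup Y')\lesssim\frac{N(g)}n\big(\rho+|Y|^{-\beta}\big).
\]
\end{lemma}

\begin{proof}
The vectors $g(y)$, $y\in Y$, are non-zero. After permuting coordinates, we may assume that for at least $|Y|/d$ of them the last coordinate is the largest in absolute value. Write these vectors as $g(y)=\lambda_y(\tilde y,1)$, where $\tilde y\in[-1,1]^{d-1}$ and $|\lambda_y|\lesssim1$. By the hypothesis, there is a set $Y'$ of $k$ of these points $y$ for which the convex hull of the $\tilde y$ has $(d-1)$-dimensional volume $O(|Y|^{-\beta})$. So any $d$ vectors from $g(Y')$ have determinant $O(|Y|^{-\beta})$.

Any $d$ vectors from $g(X\cup Y')$ that include a vector from $g(X)$ have determinant $O(\rho)$. Since $0\in g(X)$, the convex hull of $g(X\cup Y')$ is covered by $O(1)$ simplices, each spanned by the origin and $d$ vectors from this set. Its volume is therefore $O(\rho+|Y|^{-\beta})$, and the lemma follows.
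\end{proof}

\section{Small convex hulls}\label{sec:main}

\subsection{Six points in $\R^3$.}
In view of Proposition \ref{prop:five}, the following statement completes the proof of Theorem \ref{thm:R3}.

\begin{theorem}
Let $\gamma$ be the constant from Theorem \ref{thm:mwz} and let $c=\gamma/4000$. Then $\Delta_{6,3}(n)\le n^{-1-c}$ for all large $n$.
\end{theorem}

\begin{proof}
Put $A=n^c$ and $\d=n^{-1/3}$. Suppose that $P\subset[0,1]^3$ has $n$ points, and that any six of them have a convex hull of volume greater than $1/(An)$. Let $P_1$ be the set of $\gtrsim A^{-3}n$ points given by Theorem \ref{thm:rich}. For each $p\in P_1$ fix a corresponding point $q(p)$, and let $\ell_p$ be the line through $p$ and $q(p)$.

\medskip
\emph{Finding a third point.} Color $P$ red and blue at random, and keep those $p\in P_1$ for which $p$ is red and $q(p)$ is blue. For some coloring this leaves a set $P_2$ of size at least $|P_1|/4$. By construction, $q(p)\notin P_2$ for all $p\in P_2$. Some cube $Q$ of side $\sim n^{-1/6}$ contains $m\gtrsim A^{-3}n^{1/2}$ points of $P_2$. Rescale $Q$ to the unit cube and apply Theorem \ref{thm:mwz}, with $\varepsilon=\gamma/2$, to these points and their lines. Since $1/(3-\gamma/2)\ge1/3+\gamma/18$, we obtain distinct points $p,r\in P_2\cap Q$ with
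\[
d(r,\ell_p)\lesssim n^{-1/6}m^{-1/3-\gamma/18}\lesssim A\d\,m^{-\gamma/18}\lesssim A\d\,n^{-\gamma/72}.
\]
The last step uses $m\gtrsim n^{1/4}$. Our choice of $c$ gives $n^{-\gamma/72}\le A^{-53}$ and $n^{-1/6}\le A^{-52}$. Thus
\begin{equation}\label{eq:r}
d(r,\ell_p)\lesssim A^{-52}\d,\qquad|r-p|\lesssim A^{-52}.
\end{equation}
Write $q=q(p)$. The points $p,q,r$ are distinct, because $r\in P_2$ and $q\notin P_2$.

\medskip
\emph{Rescaling the tube.} Let $g_0$ be the frame at $p$ that fixes the direction of $\ell_p$ and dilates the orthogonal directions by $1/\d$. Then $N(g_0)=\d^2n=\d^{-1}$. By Theorem \ref{thm:rich}, there is a set $Y_0\subset P$ of size $\gtrsim A^{-1}\d^{-1}$ on which $|g_0|\le4$. Using (\ref{eq:r}), we also have
\[
|g_0(q)|\le2A^4\d,\qquad|g_0(r)|\lesssim A^{-52}.
\]

\medskip
\emph{Two more stretches.} Apply Lemma \ref{lem:pencil} to the vector $g_0(r)$ and the set $g_0(Y_0)$, with $w=A^{56}\d\le1$. Composing $g_0$ with the resulting map gives a frame $g_1$ with
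\[
N(g_1)=A^{56},\qquad|g_1(q)|\lesssim A^4\d/w=A^{-52},\qquad|g_1(r)|\lesssim A^{-52}.
\]
Moreover, $|g_1|\le8$ on a subset $Y_1\subset Y_0$ of size $\gtrsim w|Y_0|\gtrsim A^{55}$.

Next apply Lemma \ref{lem:cone} to $g_1(Y_1)$ with $\varphi=A^{-16}$. This gives a frame $g_2$ with
\[
N(g_2)=A^{24},\qquad|g_2(q)|\lesssim A^{-36},\qquad|g_2(r)|\lesssim A^{-36},
\]
and $|g_2|\le16$ on a subset $Y_2\subset Y_1$ of size $\gtrsim A^{23}$.

\medskip
\emph{The last three points.} By (\ref{eq:planar}), the hypothesis of Lemma \ref{lem:finish} holds with $d=k=3$ and $\beta=9/8$. Apply that lemma to the frame $g_2$, with $X=\{p,q,r\}$ and $Y=Y_2\setminus X$. We obtain six points of $P$ whose convex hull has volume
\[
\lesssim\frac{A^{24}}n\big(A^{-36}+A^{-23\cdot9/8}\big)\lesssim\frac{A^{-15/8}}n.
\]
For large $n$ this is less than $1/(An)$, a contradiction.
\end{proof}

\subsection{Going up in dimension.}

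\begin{proof}[Proof of Theorem \ref{thm:lift}]
Let $P\subset[0,1]^d$ be a set of $n$ points, with $n$ large. Define the constants
\[
C_i=2^{i-1}\sqrt d,\qquad\theta_i=\frac{2^{-d}}{2d}(10d)^{1-i},\qquad\Lambda=d^2/\theta_d.
\]
We use the scales $r_0=0$, $r_{d-1}=1$ and
\[
r_i=(\Lambda/n)^{\frac1{d(d+1)^{i-1}}},\qquad1\le i\le d-2.
\]
They increase with $i$, and $r_{i-1}\le r_i^{d+1}$ for $1\le i\le d-2$. Put
\[
N_i=\Lambda r_i^{-d}\quad(1\le i\le d-2),\qquad N_{d-1}=r_{d-2}^{-1/\beta}.
\]
For large $n$ we have $n=N_1\ge N_2\ge\dots\ge N_{d-1}\ge\Lambda$. Hence, for $1\le i\le d-2$, the ratio $w_i=N_{i+1}/N_i$ satisfies
\begin{equation}\label{eq:wi}
r_i^d\le w_i\le1,\qquad r_{i-1}/w_i\le r_i.
\end{equation}

We will choose a point $p\in P$. Then, for $i=1,\dots,d-1$, we will construct a frame $g_i$ at $p$, a set $X_i\subset P$ containing $p$, and sets $Y_{i,l}\subset P$ for $i\le l\le d-1$, such that:
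\begin{itemize}
\item[(a)] $N(g_i)=N_i$;
\item[(b)] $|X_i|=1+\binom i2$, and $|g_i(x)|\le C_ir_{i-1}$ for all $x\in X_i$;
\item[(c)] $|Y_{i,l}|\ge\theta_ir_l^dN_i$, and $|g_i(y)|\le C_ir_l$ for all $y\in Y_{i,l}$.
\end{itemize}

To begin, for each $l=1,\dots,d-1$ partition $[0,1]^d$ into at most $(2/r_l)^d$ cubes of side at most $r_l$. The cubes with fewer than $\theta_1r_l^dn$ points of $P$ contain at most $n/(2d)$ points in total. So some $p\in P$ avoids all of these cubes, for every $l$. Let $g_1(x)=x-p$ and $X_1=\{p\}$. Let $Y_{1,l}$ be the part of $P$ in the cube of the $l$-th partition that contains $p$. Then (a)--(c) hold for $i=1$.

Now suppose that (a)--(c) hold for some $i\le d-2$. By (c), $|Y_{i,i}|\ge\theta_i\Lambda\ge d^2\ge|X_i|+i$. So we can choose $i$ distinct points $x_1,\dots,x_i\in Y_{i,i}\setminus X_i$. Apply Lemma \ref{lem:pencil}, with $w=w_i$, to the $i$ vectors $g_i(x_1),\dots,g_i(x_i)$ and the $d-1-i$ sets $g_i(Y_{i,l})$, $l>i$. Let $h$ be the resulting map, and put
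\begin{gather*}
g_{i+1}=h\circ g_i,\qquad X_{i+1}=X_i\cup\{x_1,\dots,x_i\},\\
Y_{i+1,l}=\{y\in Y_{i,l}:\ |g_{i+1}(y)|\le2|g_i(y)|\}.
\end{gather*}
Properties (a) and (c) for $i+1$ follow directly from the lemma. For (b), note that $h$ fixes each $g_i(x_j)$, and these vectors have length at most $C_ir_i$. For $x\in X_i$, (\ref{eq:wi}) gives
\[
|g_{i+1}(x)|\le C_ir_{i-1}/w_i\le C_ir_i.
\]
This completes the construction.

Finally, apply Lemma \ref{lem:finish} to the frame $g_{d-1}$, with $X=X_{d-1}$, $Y=Y_{d-1,d-1}\setminus X$ and $\rho=r_{d-2}$. For large $n$ we have $|Y|\gtrsim N_{d-1}=\rho^{-1/\beta}$, and in particular $|Y|\ge dk$. We obtain $k+1+\binom{d-1}2$ points of $P$ whose convex hull has volume
\[
\lesssim\frac{N_{d-1}}n\big(\rho+N_{d-1}^{-\beta}\big)=\frac{2\rho^{1-1/\beta}}n.
\]
Since $\rho\sim n^{-1/(d(d+1)^{d-3})}$, this is the required bound.
\end{proof}

\end{document}
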